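\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rmax}{\R_{\max}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\down}{\mathord{\downarrow}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Tropical polar cones, ideals of posets, and optimal incremental enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

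\begin{document}

\begin{abstract}
Allamigeon, Gaubert and Katz proved that the extreme rays of the polar of a
tropical polyhedral cone can be listed in incremental quasi-polynomial time.
We determine the order of the exponent. Given $p$ generators in dimension $n$
and $q$ extreme rays of the polar, one can find a further ray, or decide that
there is none, in time $N^{O(1+\sqrt{\log p/\log\log N})}$, where $N$ is of
order $np+q$. Under the Exponential Time Hypothesis this exponent is optimal
up to a constant factor, throughout the range of relative sizes of $p$ and
$N$. The algorithm solves the dualization problem in any finite distributive
lattice. Even for hypergraph transversals, it improves the recent bound
$N^{O(\sqrt{\log N/\log\log N})}$ whenever $\log p=o(\log N)$. We also extend
the result to cones defined by inequalities of several types.
\end{abstract}

\maketitle

\section{Introduction}

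A tropical polyhedral cone can be described by generators or by linear
inequalities, and passing from one description to the other is the tropical
form of the convex hull problem. The inequalities valid on a cone form another
tropical cone, its polar. The extreme rays of the polar provide a canonical
external description. There may be exponentially many of them, so the natural
measure of complexity is the time needed to produce one more ray. We write $p$
for the number of generators, $n$ for the dimension, $q$ for the number of rays
already known, and $N:=4+np+q$.

Allamigeon, Gaubert and Katz~\cite{AGK11} identified these rays with certain
minimal covers, a weighted version of the minimal transversals of a hypergraph.
They concluded that the rays can be enumerated in incremental quasi-polynomial
time. Their algorithm relies on work of Elbassioni~\cite{Elb08a} and of Boros,
Elbassioni, Gurvich, Khachiyan and Makino~\cite{BEGKM02}, which carries the
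bound $N^{O(\log N/\log\log N)}$ of Fredman and Khachiyan~\cite{FK96} over from
hypergraphs to products of chains. Elbassioni later obtained the same bound for
all distributive lattices~\cite{Elb22}. Refinements of the Fredman--Khachiyan
bound for two hypergraphs of very different sizes appear in~\cite{Elb08b,BM09}.

There has recently been much progress in the unweighted case. Kobayashi, Kurita
and Wasa~\cite{KKW26} showed that the Exponential Time Hypothesis (ETH) excludes
time $N^{o(\sqrt{\log N/\log\log N})}$ for hypergraph dualization. Elbassioni,
Gajjala and Ray~\cite{EGR26} then gave an algorithm for that problem running in
time $N^{O(\sqrt{\log N/\log\log N})}$. Two questions arise for tropical polars.
One is whether weights make the problem harder, since the obvious way of
removing them can increase the output exponentially (Example~\ref{ex-order}).
The other is whether the exponent has to grow with the size of the output, which
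may be far larger than that of the input.

In this paper, we answer both questions. First, we show
(Theorem~\ref{th-main} below) that the next extreme ray of the polar can be
computed deterministically in time
\begin{equation}\label{e-bound}
N^{O\left(1+\sqrt{\log (m+1)/\log\log N}\right)},\qquad m:=\min(p,q).
\end{equation}
Thus the exponent $\log N/\log\log N$ underlying~\cite{AGK11} is replaced by one
of order at most $\sqrt{\log p/\log\log p}$, which depends only on the number of
generators. For hypergraphs, \eqref{e-bound} contains the time bound
of~\cite{EGR26}, and lowers its exponent by an unbounded factor as soon as
$\log m=o(\log N)$. The result follows from a dualization theorem for the ideals
of an arbitrary finite poset (Theorem~\ref{th-poset}), which also improves the
main theorem of~\cite{Elb22}.

The proof is self-contained, but it owes several ideas to~\cite{EGR26}. These
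are: following a preferred move as long as a solution remains; describing a
group of forced moves by one edge, unless a simple completion already succeeds;
and collecting rare forced moves to prepare a prediction phase with logarithmic
loss. The weight updates belong to the weighted majority method~\cite{LW94}.
What is added here, besides the passage to posets, is a three-stage rule whose
first two stages look only at the smaller of the two families, a covering
argument for the second stage, and an unbalanced count in which all the open
choices together cost only a polynomial factor. These make the exponent depend
on $m$.

Next, we prove that under ETH the exponent in~\eqref{e-bound} has the right
order in every regime, from $\log p$ slightly larger than $\log\log N$ to
$\log p$ comparable with $\log N$ (Theorem~\ref{th-lower}). For this we use the
construction of~\cite{KKW26}, with other parameters and with the two hypergraphs
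exchanged. Mary~\cite{Mar26} has adapted the same construction to hypergraphs of
bounded rank.

Finally, it is pointed out in~\cite{AGK11} that the quasi-polynomial algorithm
given there is limited to cones defined by inequalities of a single type. We
show that $k$ types can be handled at the price of a factor $(p+1)^{O(k^2)}$
(Theorem~\ref{th-types}). By a result of Babin~\cite{Bab26}, some restriction on
the types is needed unless NP has quasi-polynomial time algorithms.

\section{Extreme rays of the polar and ideals of a poset}\label{s-polar}

We first fix some notation. Logarithms are in base $2$, and
$[n]:=\{1,\dots,n\}$. We set $\Rmax:=\R\cup\{-\infty\}$, and write the tropical
operations as $\max$ and $+$. A \emph{tropical cone} is a subset of $\Rmax^n$
which is stable under entrywise maximum and under adding a scalar of $\Rmax$ to
all entries. A vector $x$ of the cone, not identically $-\infty$, is
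\emph{extreme} if it is not the maximum of two vectors of the cone both
different from $x$. Its translates by scalars form an \emph{extreme ray}.

Let $G\in\Rmax^{p\times n}$ have no column identically $-\infty$, and let
$\cR(G)$ be the cone generated by its rows. The \emph{polar} $\cR(G)^\circ$ is
the cone of pairs $(a,b)\in(\Rmax^n)^2$ such that
$\max_j(a_j+x_j)\le\max_j(b_j+x_j)$ for all $x\in\cR(G)$. We identify such a
pair with the inequality it defines. The inequalities $x_i\le x_i$ and
$-\infty\le x_i$ are \emph{trivial}, and an inequality
\begin{equation}\label{e-type}
x_i\le\max_{j\ne i}\,(z_j+x_j)
\end{equation}
is \emph{of type $i$}. We shall use the following characterization.

\begin{theorem}[{\cite[Theorem~4]{AGK11}}]\label{th-agk}
The extreme rays of $\cR(G)^\circ$ are represented, once each, by the trivial
inequalities and by the inequalities~\eqref{e-type} in which $i\in[n]$ and $z$
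is a minimal element of
\[
\cZ_i:=\Big\{z\in\Rmax^{[n]\setminus\{i\}}\ \Big|\
\max_{j\ne i}\,(G_{rj}+z_j)\ge G_{ri}\ \text{ for all } r\in[p]\Big\}.
\]
\end{theorem}

Let $P$ be a finite poset. An \emph{ideal} of $P$ is a downward closed subset,
and a \emph{filter} is an upward closed subset. We write $\down S$ for the ideal
generated by a set $S$, and $\down v$ for $\down\{v\}$.

\begin{definition}
Let $\cF$ be a family of filters and $\cI$ a family of ideals of $P$. They are
\emph{cross-intersecting} if $F\cap I\neq\emptyset$ for all $F\in\cF$ and
$I\in\cI$. A \emph{witness} is an ideal which meets every member of $\cF$ and
contains no member of $\cI$.
\end{definition}

Deciding whether a cross-intersecting pair has a witness is the dualization
problem in the distributive lattice of ideals of $P$. When $P$ is an antichain,
it is hypergraph dualization. For $m\ge0$ and $N\ge4$, put
\[
\Lambda(m,N):=N^{1+\sqrt{\log(m+1)/\log\log N}}.
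\]
This function is non-decreasing in each variable, and
$\Lambda(m,2N)\le\Lambda(m,N)^2$. The next result is proved in
Section~\ref{s-algo}.

\begin{theorem}[Dualization in distributive lattices]\label{th-poset}
Let $\cF,\cI$ be cross-intersecting, and put $m:=\min(|\cF|,|\cI|)$ and
$N:=4+|P|+|\cF|+|\cI|$. There is a deterministic algorithm which finds a
witness, or decides that there is none, in time $\Lambda(m,N)^{O(1)}$ and space
$N^{O(1)}$.
\end{theorem}

We now derive its tropical consequences. Additions, subtractions and comparisons
of matrix entries are counted as single operations. For rational entries, the
bit complexity is larger by a factor polynomial in their length. The upper
bounds $\beta_j$ in the next statement will only be needed in
Section~\ref{s-types}.

\begin{proposition}\label{p-min}
Let $C$ be a matrix over $\Rmax$ with at most $p$ rows and at most $n$ columns,
where $p,n\ge1$. Let $b_r\in\R$ and $\beta_j\in\R\cup\{+\infty\}$ be given for
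each row $r$ and column $j$, and set
\[
\cZ:=\{z\mid \max_j\,(C_{rj}+z_j)\ge b_r\ \text{ for all } r\}.
\]
Let $\mathcal M$ be the set of minimal elements $z$ of $\cZ$ such that
$z_j<\beta_j$ for all $j$. Given $q$ elements of $\mathcal M$, one can find
another one, or decide that there is none, in time
$\Lambda(\min(p,q),4+np+q)^{O(1)}$ and polynomial space.
\end{proposition}

\begin{proof}
Let $P$ be the set of pairs $(j,\alpha)$ such that $\alpha<\beta_j$ and
$\alpha=b_r-C_{rj}$ for some $r$ with $C_{rj}$ finite. Order it by
$(j,\alpha)\le(j',\alpha')$ if $j=j'$ and $\alpha\le\alpha'$. It is a disjoint
union of chains, and $|P|\le np$. For an ideal $X$, define $z(X)$ by
$z(X)_j:=\max\{\alpha\mid(j,\alpha)\in X\}$, with $\max\emptyset=-\infty$. Then
$X\subseteq X'$ if and only if $z(X)\le z(X')$. Moreover, $z(X)\in\cZ$ if and
only if $X$ meets all the filters
\[
F_r:=\{(j,\alpha)\in P\mid C_{rj}+\alpha\ge b_r\}.
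\]
If $z\in\cZ$ and $z_j<\beta_j$ for all $j$, the ideal
$X:=\{(j,\alpha)\in P\mid\alpha\le z_j\}$ meets all the $F_r$ and satisfies
$z(X)\le z$. Hence $X\mapsto z(X)$ is a bijection from the minimal ideals
meeting all the $F_r$ onto $\mathcal M$.

Let $\cF$ be the family of the $F_r$, and let $\cI$ consist of the ideals
corresponding to the $q$ given vectors. These families are cross-intersecting.
An element of $\mathcal M$ missing from the list yields a witness. Conversely,
given a witness, delete maximal elements from it one at a time, as long as this
can be done while meeting all the $F_r$. The result is a minimal ideal meeting
all the $F_r$, and it is not in $\cI$. We conclude by Theorem~\ref{th-poset}.
\end{proof}

\begin{theorem}[Incremental computation of the polar]\label{th-main}
Given $G\in\Rmax^{p\times n}$ and $q$ extreme rays of $\cR(G)^\circ$, one can
find another extreme ray, or decide that there is none, in deterministic time
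\[
N^{O\left(1+\sqrt{\log(m+1)/\log\log N}\right)}
\]
and space $N^{O(1)}$, where $N=4+np+q$ and $m=\min(p,q)$.
\end{theorem}

\begin{proof}
If a trivial inequality is missing from the list, return it. Otherwise, for each
$i\in[n]$, apply Proposition~\ref{p-min} to $\cZ_i$ and to the known
inequalities of type $i$. Here all $\beta_j$ are $+\infty$, and the rows with
$G_{ri}=-\infty$ are discarded. By Theorem~\ref{th-agk}, the list is complete
exactly when none of these $n$ calls returns a vector.
\end{proof}

\begin{example}\label{ex-order}
One cannot simply forget the order of $P$ and list the minimal transversals of
$\cF$. Consider the constraints $z_j\ge1$ for $j\in[n]$, together with
$\max_jz_j\ge2$. There are $n$ minimal solutions. The filters are the pairs
$\{(j,1),(j,2)\}$ and the set $\{(1,2),\dots,(n,2)\}$, and this hypergraph has
$2^n-1$ minimal transversals.
\end{example}

\section{A dualization algorithm involving weighted votes}\label{s-algo}

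This section contains the proof of Theorem~\ref{th-poset}. If $\cF$ or $\cI$ is
empty, it suffices to test the ideals $\emptyset$ and $P$, so we assume that
neither is. Reversing the order of $P$ exchanges the roles of $\cF$ and $\cI$,
and replaces witnesses by their complements. We may therefore assume that
$m=|\cF|$. We shall also use the family
\[
\cJ:=\{I\setminus\down v\mid I\in\cI,\ v\in P\},
\]
which has at most $N^2$ members.

The parameters of the algorithm are
\begin{gather*}
L:=\lceil\log N\rceil,\qquad \ell:=\lceil\log(m+1)\rceil,\qquad
\lambda:=\max\big(4,\lceil\tfrac1{10}\log L\rceil\big),\qquad
\gamma:=2^{-\lambda},\qquad\eta:=\gamma^2,\\
K:=\Big\lceil\frac L\lambda\Big\rceil,\qquad
\tau:=\Big\lceil\sqrt{\ell/\lambda}\,\Big\rceil,\qquad
\sigma:=\Big\lceil\frac{\tau L}{\ell}\Big\rceil,\qquad
s:=\Big\lceil\frac{2\ell}{\eta K}\Big\rceil,\qquad
h:=\frac{2(s-1)}{\eta}.
\end{gather*}
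Note that $1\le\ell\le L$ and that $h$ is a nonnegative integer. Our goal is a
running time of $2^{O(\tau L)}$, which is $\Lambda(m,N)^{O(1)}$.

We build a witness by deciding the elements of $P$ from the top down. Number $P$
so that $u$ comes before $v$ whenever $u>v$. A \emph{state} is a pair $(A,B)$
formed by an ideal $A$ and a filter $B$ which are disjoint. If $A\cup B\ne P$,
let $u$ be the first element outside $A\cup B$. All the elements strictly above
$u$ are then in $B$. A \emph{step} makes one of two moves: it \emph{accepts}
$u$, which leads to the state $(A\cup\down u,B)$, or it \emph{rejects} $u$,
which leads to the state $(A,B\cup\{u\})$. A \emph{run} is a sequence of steps
starting from $(\emptyset,\emptyset)$. Its length is at most $|P|$.

A \emph{rule} designates a \emph{preferred} move at each step, as a function of
the preceding moves. Making the other move is a \emph{deviation}. The rule we
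use is defined after Lemma~\ref{l-vote}; the next two lemmas hold for any rule.

For the analysis, suppose that a witness exists. Call a state $(A,B)$
\emph{feasible} if some witness contains $A$ and is disjoint from $B$. At a
feasible state with $A\cup B\neq P$, at least one move preserves feasibility.
The \emph{canonical run} makes the preferred move whenever it preserves
feasibility, and deviates otherwise. It ends at a state $(X,P\setminus X)$,
where $X$ is a witness. The letter $X$ has this meaning for the rest of the
section. The algorithm does not know the canonical run. We shall show that a
sufficient part of it belongs to a small set of runs, which can be searched.

\begin{lemma}\label{l-private}
The canonical run has the following properties.
\begin{enumerate}
\item[(i)] If $u$ is accepted by deviation, there is $F_u\in\cF$ such that
$F_u\cap X=\{u\}$.
\item[(ii)] If $v$ is rejected by deviation, there is $J_v\in\cJ$ such that
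$J_v\subseteq X$ and $J_v$ meets every $F\in\cF$ with $v\notin F$.
\item[(iii)] For such $u$ and $v$, if $v\notin F_u$ then $u\in J_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(A,B)$ be the state at which the deviation is made.

(i) The elements strictly above $u$ are in $B$, so $X\setminus\{u\}$ is an
ideal. It contains $A$ and is disjoint from $B\cup\{u\}$. As rejecting $u$ was
not feasible, it is not a witness. It contains no member of $\cI$, so it misses
some $F_u\in\cF$. Since $X$ meets $F_u$, we get $F_u\cap X=\{u\}$.

(ii) The ideal $X\cup\down v$ contains $A\cup\down v$ and is disjoint from $B$,
so it is not a witness. It meets every member of $\cF$, so it contains some
$I\in\cI$. Then $J_v:=I\setminus\down v\subseteq X$. A filter $F\in\cF$ with
$v\notin F$ is disjoint from $\down v$ and meets $I$, so it meets $J_v$.

(iii) By (ii) and (i), $\emptyset\ne F_u\cap J_v\subseteq F_u\cap X=\{u\}$.
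\end{proof}

We fix the sets $F_u$ and $J_v$ once and for all.

\begin{definition}
The \emph{candidates} at a state $(A,B)$ are the ideals
\[
A\cup\Big(P\setminus\Big(B\cup\bigcup_{F\in\cF'}F\Big)\Big)
\qquad\text{and}\qquad
A\cup\down\Big(\bigcup_{J\in\cJ'}J\Big),
\]
where $\cF'\subseteq\cF$ has at most $\sigma$ members and $\cJ'\subseteq\cJ$ has
at most $\tau$ members. A state is \emph{good} if one of its candidates is a
witness.
\end{definition}

The last state of the canonical run is good, since $X$ is one of its candidates.
At a state which is not good, earlier deviations can be described in groups.
This is the analogue for posets of the grouping argument of~\cite{EGR26}.

\begin{lemma}\label{l-group}
Let $(A,B)$ be a state of the canonical run which is not good, and consider the
deviations made before reaching it.
\begin{enumerate}
\item[(i)] Any set of at most $\sigma$ elements accepted by deviation is
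contained in some $I\in\cI$ with $I\cap B=\emptyset$.
\item[(ii)] Any set of at most $\tau$ elements rejected by deviation is
contained in some $F\in\cF$ with $F\cap A=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set in question.

(i) Let $Y$ be the candidate given by $\cF'=\{F_u\mid u\in S\}$. Since
$F_u\cap X=\{u\}\subseteq A$ for $u\in S$, we have $X\subseteq Y$. So $Y$ meets
every member of $\cF$. As it is not a witness, it contains some $I\in\cI$, and
$I\cap B=\emptyset$. For $u\in S$ we have
$\emptyset\ne I\cap F_u\subseteq Y\cap F_u=A\cap F_u=\{u\}$, so $u\in I$.

(ii) Let $Y$ be the candidate given by $\cJ'=\{J_v\mid v\in S\}$. Then
$Y\subseteq X$, so $Y$ contains no member of $\cI$. As it is not a witness, it
misses some $F\in\cF$. This filter is disjoint from $A$ and from each $J_v$ with
$v\in S$. By Lemma~\ref{l-private}(ii), it contains $S$.
\end{proof}

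We now need a rule for which few deviations have to be described in this way.
Its first and last stages use the same procedure.

\begin{definition}
Let $\cE$ be a non-empty family of at most $N^2$ subsets of $P$, and let $\mu$
be one of the moves ``accept'' and ``reject''. The procedure
$\mathrm{Vote}(\cE,\mu)$ starts by giving weight $1$ to every member of $\cE$.
At a step concerning $u$, the members containing $u$ recommend $\mu$, and the
others recommend the opposite move. Let $f$ be the fraction of the total weight
which recommends $\mu$.

The preferred move is $\mu$ if $f>1-\gamma$, and the opposite move otherwise.
The step is \emph{open} if $\gamma\le f\le1-\gamma$. It is \emph{charged} if it
is open or is a deviation.

At a charged step, let $r\in\{f,1-f\}$ be the fraction of the weight which
recommended the move actually made. The \emph{cost} of the step is
$-\log\max(r,\gamma)$. The members which recommended the other move are
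\emph{wrong}, and their weights are multiplied by $\gamma$. An uncharged step
costs nothing and changes no weight.
\end{definition}

Three facts follow from the definition. A charged step making the move $\mu$ is
always a deviation. A deviation at a step which is not open costs exactly
$\lambda$. Finally, every charged step has $\gamma\le\max(r,\gamma)\le1-\gamma$,
so its cost lies between $\gamma$ and $\lambda$.

\begin{lemma}\label{l-vote}
Suppose that $\mathrm{Vote}(\cE,\mu)$ has made $c$ charged steps, of total cost
$\Gamma>8L$. Then every member of $\cE$ has been wrong at more than $\eta c$ of
them.
\end{lemma}

\begin{proof}
At a charged step, put $\rho:=\max(r,\gamma)$. The total weight is multiplied by
\[
r+\gamma(1-r)\le\rho+\gamma(1-\rho)\le\sqrt\rho .
\]
The last inequality holds at $\rho=1$, and at $\rho=\gamma$ because
$\gamma\le1/4$, hence on $[\gamma,1]$ by concavity. So the total weight is now
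at most $2^{2L-\Gamma/2}$. A member which was wrong $e$ times has weight
$2^{-\lambda e}$. Therefore
$\lambda e\ge\Gamma/2-2L>\Gamma/4\ge\gamma c/4$. As $\lambda\ge4$, we have
$4\lambda\le2^\lambda$, and so $e>\gamma^2c$.
\end{proof}

The rule consists of three consecutive stages. A run may end during any of them.

\smallskip
\emph{Stage 1.} Apply $\mathrm{Vote}(\cF,\text{reject})$, and stop as soon as
its total cost exceeds $8L$.

\smallskip
\emph{Stage 2.} Reset the weight of every member of $\cF$ to $1$, and put
$\theta:=\eta/2^{s+2}$. At a step concerning $u$, let $f$ be the fraction of the
total weight carried by the filters containing $u$, with $f:=0$ if the total
weight is zero. Prefer rejection if $f\ge\theta$, and acceptance otherwise.
Weights change only at deviations. If $u$ is accepted by deviation, the filters
containing $u$ get weight $0$. If $u$ is rejected by deviation, their weights
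are multiplied by $2^s$. Stop after the $K$th rejection by deviation. The steps
of this stage are not open and cost nothing.

\smallskip
\emph{Stage 3.} Apply $\mathrm{Vote}(\cJ,\text{accept})$ until the run ends.

\smallskip
Each stage prepares the next. If the first vote becomes expensive, its
rejections provide sets which cover most of the acceptances by deviation in
Stage~2. In turn, the rejections of Stage~2 guarantee that the last vote is
cheap. The next two lemmas make this precise.

\begin{lemma}\label{l-two}
The canonical run has the following properties.
\begin{enumerate}
\item[(i)] There are at most $h$ members of $\cJ$, all contained in $X$, whose
union contains all but at most $9K$ of the elements accepted by deviation in
Stage~2.
\item[(ii)] Let $D_2$ be the set of elements rejected by deviation in Stage~2.
If $u$ is accepted by deviation in Stage~3, then $|F_u\cap D_2|\le\eta K$.
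\end{enumerate}
\end{lemma}

\begin{proof}
In Stage~2, a rejection by deviation multiplies the total weight $W$ by at most
$1+2^s\theta=1+\eta/4\le2^{\eta/2}$. An acceptance by deviation multiplies it by
at most $1-\theta\le2^{-\theta}$. Initially $W\le2^\ell$, and
$\ell\le s\eta K/2$. So at any moment of Stage~2, if $a$ elements have been
accepted by deviation in this stage, then
\begin{equation}\label{e-weight}
W\le2^{\ell+\eta K/2-\theta a}\le2^{s\eta K-\theta a}.
\end{equation}

We first prove (ii). Since $F_u\cap X=\{u\}$, the filter $F_u$ contains no
element accepted in Stage~2. Its weight at the end of that stage is therefore
$2^{s|F_u\cap D_2|}$, and (ii) follows from~\eqref{e-weight}.

For (i), let $S$ be the set of elements accepted by deviation in Stage~2, which
we may assume non-empty. Just before the last of these acceptances we have
$f\ge\theta>0$, so $W$ is a positive integer. By~\eqref{e-weight} and the
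inequality $s\le2^{s-1}$,
\[
|S|\le1+s\eta K/\theta=1+s2^{s+2}K\le9\cdot4^{s-1}K .
\]
Let $D_1$ be the set of elements rejected at charged steps of Stage~1. All of
them are rejected by deviation. For $u\in S$, the filter $F_u$ contains no
element accepted in Stage~1. So the charged steps of Stage~1 at which it was
wrong are exactly those concerning the elements of $D_1\setminus F_u$. The cost
of Stage~1 exceeded $8L$, so Lemma~\ref{l-vote} gives
$|D_1\setminus F_u|>\eta|D_1|$. By Lemma~\ref{l-private}(iii), every $u\in S$
belongs to $J_v$ for more than $\eta|D_1|$ elements $v\in D_1$.

By averaging, for every $S'\subseteq S$ some $J_v$ contains at least $\eta|S'|$
elements of $S'$. Choose $h$ such sets in succession, each time for the part of
$S$ not yet covered. The number of elements left is at most
$(1-\eta)^h|S|\le2^{-\eta h}|S|=4^{-(s-1)}|S|\le9K$.
\end{proof}

\begin{lemma}\label{l-three}
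In the canonical run, the cost of Stage~3 is at most $8L$.
\end{lemma}

\begin{proof}
Suppose that Stage~3 is reached, so that $|D_2|=K$, and consider one of its
charged steps, concerning $u$. If $u$ is rejected, then $u\notin X$, and no
$J_v$ with $v\in D_2$ is wrong. If $u$ is accepted, the step is a deviation. By
Lemma~\ref{l-private}(iii), $J_v$ can then be wrong only if $v\in F_u$. By
Lemma~\ref{l-two}(ii), this holds for at most $\eta K$ elements $v\in D_2$.
Averaging over $D_2$, we find a set $J_v$ which is wrong at no more than a
fraction $\eta$ of the charged steps. Lemma~\ref{l-vote} gives the result.
\end{proof}

We can now describe the algorithm and complete the proof.

\begin{proof}[Proof of Theorem~\ref{th-poset}]
A \emph{hint} is a pair $(U,V)$, where $U$ is a union of at most
$h+\lceil26K/\sigma\rceil$ members of $\cI\cup\cJ$, and $V$ is a union of at
most $\lceil18K/\tau\rceil$ members of $\cF$. A run \emph{obeys} the hint if, at
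each step which is not open, it deviates precisely in the following two cases,
where $u$ is the element concerned:
\begin{itemize}
\item rejection is preferred and $u\in U$;
\item acceptance is preferred and $u\in V$.
\end{itemize}
At open steps both moves are allowed.

For each hint, the algorithm explores depth first all the runs which obey it and
have total cost at most $16L+\lambda$. At every state visited, and at its two
successors if it has any, the algorithm tests all the candidates. It returns the
first witness found. If it finds none, it declares that none exists.

\smallskip
\emph{Correctness.} We must show that a witness is found if one exists. This is
clear if the initial state is good. Otherwise, let $(A,B)$ be the state of the
canonical run which precedes its first good state. It suffices to show that
$(A,B)$ is visited.

In the canonical run, Stage~1 costs at most $8L+\lambda$. By
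Lemma~\ref{l-three}, the total cost is at most $16L+\lambda$. Call a deviation
at a step which is not open an \emph{exception}. Each exception of Stages~1
and~3 costs $\lambda$, so these two stages have at most $16K+1\le17K$
exceptions. Taking Stage~2 into account, at most $18K$ elements are rejected by
exception. Likewise, at most $26K$ elements accepted by exception lie outside
the sets given by Lemma~\ref{l-two}(i).

Among these elements, keep those decided before $(A,B)$ is reached. Split the
accepted ones into at most $\lceil26K/\sigma\rceil$ groups of size at most
$\sigma$, and the rejected ones into at most $\lceil18K/\tau\rceil$ groups of
size at most $\tau$. Apply Lemma~\ref{l-group} to each group. Let $U$ be the
union of the resulting ideals and of the sets of Lemma~\ref{l-two}(i), and let
$V$ be the union of the resulting filters. Then $(U,V)$ is a hint.

Consider the canonical run up to $(A,B)$. The set $U$ contains all the elements
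accepted by exception, and it contains no rejected element because
$U\cap B=\emptyset$. The set $V$ contains all the elements rejected by
exception, and it contains no accepted element because $V\cap A=\emptyset$.
Hence this run obeys $(U,V)$, and $(A,B)$ is visited.

\smallskip
\emph{Complexity.} Fix a hint. At an open step, the quantity $2^{-\mathrm{cost}}$
equals $f$ for one move and $1-f$ for the other. At any other step a single move
is allowed, and its cost is nonnegative. By induction on the length, the sum of
$2^{-\text{total cost}}$ over the obeying runs of a given length is at most $1$.
So at most $(|P|+1)2^{16L+\lambda}=N^{O(1)}$ runs are explored for each hint.

We have $K=O(L/\lambda)$ and $\ell\le\lambda\tau^2$. It follows that
\[
K/\sigma=O(\tau),\qquad \ell\,\lceil18K/\tau\rceil=O(\tau L),\qquad
\ell\sigma=O(\tau L).
\]
Moreover, $\ell\le\sqrt{\ell L}\le\tau\sqrt{\lambda L}$ and
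$\eta^{-2}=2^{4\lambda}=O(L^{2/5})$, so that
\[
h\le\frac{4\ell}{\eta^2K}\le4\tau\,\frac{\lambda^{3/2}\,2^{4\lambda}}{\sqrt L}
=O(\tau).
\]
There are at most $2^{\ell j}$ ways of choosing at most $j$ members of $\cF$,
and $2^{O(Lj)}$ ways of choosing at most $j$ members of $\cI\cup\cJ$. Hence
there are $2^{O(\tau L)}$ hints, and $2^{O(\tau L)}$ candidates at each state.

All weights are rational numbers of polynomial length. So is
$2^{-\text{total cost}}$, which is a product of at most $|P|$ numbers
$\max(r,\gamma)$. Thus the rule and the cost tests can be evaluated exactly in
polynomial time, and the total time is $2^{O(\tau L)}$. Hints, runs and
candidates are generated one at a time, so the space used is polynomial.
\end{proof}

\section{Optimality of the exponent}\label{s-lower}

The \emph{completeness problem} asks, given $G\in\Rmax^{p\times n}$ and $q$
extreme rays of $\cR(G)^\circ$, whether these are all the extreme rays. As
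before, $N=4+np+q$. We use the consequence of ETH~\cite{IP01} that the
satisfiability of 3CNF formulas with $\nu$ variables cannot be decided in time
$2^{o(\nu)}$.

The hypergraph $\cH$ in the next proof, and the analysis of its transversals,
are due to Kobayashi, Kurita and Wasa~\cite[Section~2]{KKW26}. We include the
argument because we need the parameter $t$ to remain free, and because the
generators will come from the transversals of $\cH$ rather than from its edges.
We write $\Tr(\cH)$ for the family of minimal transversals of $\cH$. Recall that
$\Tr(\Tr(\cH))$ is the family of inclusion-minimal edges of $\cH$~\cite{Ber89}.

\begin{proposition}\label{p-sat}
There is an integer $c\ge1$ with the following property. Given a 3CNF formula
with $\nu\ge2$ variables and an integer $t\ge1$, one can in time
$2^{O(\nu/t+t^2\log\nu)}$ either establish that the formula is satisfiable, or
construct an instance of the completeness problem whose list is complete if and
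only if the formula is unsatisfiable. The entries of this instance are in
$\{0,-\infty\}$, and
\[
\log p\le c\,t^2\log\nu,\qquad\log N\le\nu/t+c\,t^2\log\nu .
\]
\end{proposition}

\begin{proof}
We assume that the clauses are distinct and non-empty, so that there are at most
$8\nu^3$ of them. Let $Q=2^d$ be the least power of two with $Q\ge9\nu^3$. Split
the variables into $b:=\lceil\nu/(td)\rceil$ non-empty blocks of size at most
$td$. Let $W_i$ be the set of truth assignments of the $i$th block, and label
its elements by distinct polynomials of degree less than $t$ over
$\mathbb F_Q$. The disjoint union $W$ of the $W_i$ has at most $Q^{t+1}$
elements.

Let $E_1,\dots,E_M$ be the sets $W_i$ together with, for each clause, the set of
elements of $W$ which make one of its literals true. As $M\le Q$, we can choose
distinct points $\pi_1,\dots,\pi_M$ in $\mathbb F_Q$. Let $\cH$ have the edges
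\[
E_{j,a}:=E_j\cup\bigcup_{i\in[b]}\{w\in W_i\mid w(\pi_j)\ne a_i\},
\qquad j\in[M],\ a\in\mathbb F_Q^{\,b}.
\]
Then $\log|\cH|\le(b+1)d\le\nu/t+2d$. For fixed $j$, a set meets all the
$E_{j,a}$ if and only if it meets $E_j$, or contains two elements of the same
$W_i$ with different values at $\pi_j$.

Consequently, the transversals with at most one element in each $W_i$ are
exactly the satisfying assignments, and they are minimal. Suppose instead that a
transversal contains two elements of some $W_i$. Their labels agree at no more
than $t-1$ of the points $\pi_j$. For every other $j$, this pair meets all the
$E_{j,a}$. For each of the remaining indices, at most two further elements of
the transversal suffice. Hence the family $\cL$ of minimal transversals with two
elements in some $W_i$ consists of sets of size at most $2t$. It has at most
$|W|^{2t}$ members and can be found by exhaustive search. Moreover,
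$\cL=\Tr(\cH)$ if and only if the formula is unsatisfiable.

Let $\cH'$ be the family of inclusion-minimal edges of $\cH$. The equality
$\cL=\Tr(\cH)$ is equivalent to $\Tr(\cL)=\cH'$. If some member of $\cH'$ is not
a minimal transversal of $\cL$, we report that the formula is satisfiable. This
happens in particular when $\cL$ is empty.

Otherwise, identify $W$ with $[n-1]$, and define $G$ as follows. Each $Y\in\cL$
gives a row equal to $0$ on $Y\cup\{n\}$, each $j\in W$ gives a row equal to $0$
in column $j$, and all other entries are $-\infty$. The rows of the second kind
make $\cZ_j$ empty for $j\ne n$, and impose no condition on $\cZ_n$. The minimal
elements of $\cZ_n$ are the vectors equal to $0$ on a member of $\Tr(\cL)$ and
to $-\infty$ elsewhere. Take the list formed by the trivial inequalities and the
inequalities $x_n\le\max_{j\in E}x_j$ for $E\in\cH'$. By Theorem~\ref{th-agk},
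it consists of extreme rays, and it is complete exactly when $\Tr(\cL)=\cH'$.
The bounds follow from $n=|W|+1$, $p\le|W|^{2t}+|W|$, $q\le2n+|\cH|$ and
$d=O(\log\nu)$.
\end{proof}

We describe the relative sizes of $p$ and $N$ by a function $\varphi$ from the
positive integers to themselves. We call $\varphi$ a \emph{regime} if it is
non-decreasing, unbounded, computable in time polynomial in its argument, and
satisfies $\varphi(L+1)\le2\varphi(L)$ and $\varphi(L)^2\log L\le L$ for large
$L$. An instance has \emph{level $L$} for $\varphi$ if
\[
\log N\le L\qquad\text{and}\qquad\log p\le\varphi(L)^2\log L .
\]
The limits on the growth of $\varphi$ are the natural ones. For bounded
$\varphi$, Theorem~\ref{th-main} gives time $2^{O(L)}$, and when
$\varphi(L)^2\log L\ge L$ the condition on $p$ is vacuous.

\begin{theorem}\label{th-lower}
Let $\varphi$ be a regime. The completeness problem can be solved in time
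$2^{O(L\varphi(L))}$ on instances of level $L$. Under ETH, no algorithm solves
it in time $2^{o(L\varphi(L))}$ on instances of level $L$, even for matrices
with entries in $\{0,-\infty\}$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{th-main} and the monotonicity of
$\Lambda$.

For the lower bound, let $c$ be the constant of Proposition~\ref{p-sat}, and put
$t(L):=\lfloor\varphi(L)/(2c)\rfloor$. Given a formula with a large number $\nu$
of variables, let $L$ be the least integer such that $L\,t(L)\ge2\nu$, and let
$t:=t(L)$. By the minimality of $L$ and the inequality
$\varphi(L)\le2\varphi(L-1)$, we have $L\varphi(L)=O(\nu)$. Since $\varphi$
tends to infinity, $L=o(\nu)$. Furthermore, $\nu/t\le L/2$ and $\nu\le L^2$, and
the latter gives
\[
c\,t^2\log\nu\le\tfrac12\varphi(L)^2\log L\le L/2 .
\]
So Proposition~\ref{p-sat} takes time $2^{O(L)}=2^{o(\nu)}$, and either settles
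the formula or produces an instance of level $L$. Solving this instance in time
$2^{o(L\varphi(L))}=2^{o(\nu)}$ would contradict ETH.
\end{proof}

\begin{example}
Suppose that $\log p$ is of order $(\log N)^\alpha$, where $0<\alpha\le1$ is
rational. Up to powers of $\log\log N$, the exponent of $N$ is $\log N$ in the
bound used in~\cite{AGK11}, and $(\log N)^{1/2}$ in the bound of~\cite{EGR26}
for hypergraphs. In Theorem~\ref{th-main} it is $(\log N)^{\alpha/2}$, and
Theorem~\ref{th-lower} shows that this cannot be lowered under ETH.
\end{example}

\section{Cones defined by inequalities of several types}\label{s-types}

Computing the inequalities of type $i$ in a polar amounts to computing the
extreme rays of a cone whose defining inequalities all have type $i$. We now
consider more generally a cone
\[
\cK:=\{x\in\Rmax^n\mid x_{i(r)}\le\max_j\,(C_{rj}+x_j)\ \text{ for all }r\in[p]\},
\]
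where $p\geq 1$ and $C_{r,i(r)}=-\infty$. We write $T:=\{i(r)\mid r\in[p]\}$ for
the set of types which occur, and $k:=|T|$.

We use the extremality criterion of Allamigeon, Gaubert and
Goubault~\cite[Theorem~3.7]{AGG10}. The \emph{tangent hypergraph} at $x\in\cK$
has node set $\supp x:=\{j\mid x_j\ne-\infty\}$. It has one directed hyperedge
for each inequality $r$ whose two sides are equal and finite at $x$. The head of
this hyperedge is $i(r)$, and its tail is the set of indices attaining the
maximum. The nodes \emph{reachable} from $j$ form the smallest set which
contains $j$, and contains the head of every hyperedge whose tail it contains.
The criterion states that $x$ is extreme if and only if some node is reachable
from all the nodes.

Write $x=(\xi,z)$, where $\xi$ is indexed by $T$ and $z$ by $[n]\setminus T$.
Every vector with $\xi\equiv-\infty$ belongs to $\cK$, and it is extreme exactly
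when it has one finite entry. We normalize the other vectors by
$\max_{j\in T}\xi_j=0$. For fixed $\xi$, the set
$\cZ_\xi:=\{z\mid(\xi,z)\in\cK\}$ is defined by the inequalities
$\max_{j\notin T}(C_{rj}+z_j)\ge\xi_{i(r)}$, for those $r$ such that
$\max_{j\in T}(C_{rj}+\xi_j)<\xi_{i(r)}$. So it has the form considered in
Proposition~\ref{p-min}.

\begin{definition}
An inequality $r$ is \emph{tight} for $\xi$ if
$\max_{j\in T}(C_{rj}+\xi_j)=\xi_{i(r)}\ne-\infty$. Its \emph{inner hyperedge}
then has head $i(r)$, and its tail is the set of $j\in T$ attaining this
maximum. A \emph{frame} is a pair $(\xi,R)$, where $\xi$ is normalized and $R$
is a set of at most $k^2$ tight inequalities, whose inner hyperedges make some
node of $\supp\xi$ reachable from all the nodes of $\supp\xi$. We denote by
$\mathcal M(\xi,R)$ the set of vectors $(\xi,z)$ such that $z$ is minimal in
$\cZ_\xi$ and
\begin{equation}\label{e-strict}
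C_{rj}+z_j<\xi_{i(r)}\qquad\text{for all } r\in R \text{ and } j\notin T.
\end{equation}
\end{definition}

\begin{proposition}\label{p-frames}
The set of normalized extreme vectors of $\cK$ is the union of the sets
$\mathcal M(\xi,R)$ over all frames.
\end{proposition}

\begin{proof}
Let $x=(\xi,z)$ be extreme and normalized. If $z'\in\cZ_\xi$ and $z'\le z$, then
$x$ is the maximum of the vectors $(\xi,z')$ and $(-\infty,z)$ of $\cK$. The
second differs from $x$, so $z'=z$. Thus $z$ is minimal.

Let $i$ be reachable from all the nodes of the tangent hypergraph. All heads are
in $T$. So from a node of $\supp\xi$ one reaches only nodes of $T$, through
hyperedges whose tails are contained in $T$, and fewer than $k$ of these suffice
to reach $i$. Let $R$ be the set of inequalities used in this way as the
starting node ranges over $\supp\xi$. They are tight for $\xi$, their hyperedges
are the inner ones, and they satisfy~\eqref{e-strict}. Hence $(\xi,R)$ is a
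frame and $x\in\mathcal M(\xi,R)$.

Conversely, let $x=(\xi,z)\in\mathcal M(\xi,R)$. By~\eqref{e-strict}, the inner
hyperedges of $R$ belong to the tangent hypergraph at $x$. So some node $i$ is
reachable from all the nodes of $\supp\xi$. Let $j\notin T$ with $z_j$ finite.
Since $z$ is minimal and there are finitely many inequalities, some inequality
$r$ is violated by arbitrarily small decreases of $z_j$. It gives a hyperedge
with tail $\{j\}$ and head $i(r)\in\supp\xi$. Thus $i$ is also reachable from
$j$, and $x$ is extreme.
\end{proof}

\begin{theorem}\label{th-types}
Let $\cK\subseteq\Rmax^n$ be defined by $p$ inequalities of $k$ different types.
Given $q$ extreme rays of $\cK$, one can find another one, or decide that there
is none, in time
\[
(p+1)^{O(k^2)}\,\Lambda(\min(p,q),4+np+q)^{O(1)} .
\]
In particular, the bound~\eqref{e-bound} holds for every fixed $k$, and the time
is quasi-polynomial when $k$ is polylogarithmic in $np$.
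\end{theorem}

\begin{proof}
The $n-k$ extreme rays with $\xi\equiv-\infty$ are checked directly. For a frame
$(\xi,R)$, consider the graph on $\supp\xi$ which joins the head of each inner
hyperedge of $R$ to the nodes of its tail. It is connected, and each of its
edges gives an equation $\xi_{i(r)}-\xi_j=C_{rj}$. Taking a spanning tree, we
see that the normalized vector $\xi$ is determined by its support and by fewer
than $k$ pairs $(r,j)\in[p]\times T$. Since $k\le p$, all frames can be listed
by examining $(p+1)^{O(k^2)}$ possibilities, each in polynomial time.

For each frame, select the known rays whose normalized vector is in
$\mathcal M(\xi,R)$, which takes polynomial time. Then apply
Proposition~\ref{p-min} to $\cZ_\xi$, with the upper bounds~\eqref{e-strict}.
By Proposition~\ref{p-frames}, any vector returned represents a new extreme ray.
If no vector is returned, all normalized extreme vectors are already listed.
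\end{proof}

\begin{remark}
The dependence on $k$ cannot be removed altogether. Associate with a definite
Horn clause $\bigwedge_{j\in S}y_j\Rightarrow y_i$ the inequality
$x_i\le\max_{j\in S}x_j$. A vector $x$ satisfies a system of such inequalities
if and only if all the sets $\{j\mid x_j<\alpha\}$, $\alpha\in\R$, are models of
the clauses. It follows that the extreme rays correspond to the meet-irreducible
models. Babin~\cite{Bab26} proved that checking the completeness of a list of
these models is coNP-complete. So a quasi-polynomial bound for unrestricted $k$
would give quasi-polynomial time algorithms for all of NP.
\end{remark}

\end{document}
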